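\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,hyperref}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\td}{\operatorname{tr.deg}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\sm}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{L\"uroth's theorem for F\o lner permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let a group $G$ permute a set $\Psi$, and let $X$ be a geometrically integral variety over a field $k$. Rovinsky described the $G$-equivariant dominant rational maps from $X^\Psi$ when $X$ is a curve in characteristic $0$ and $G$ is the full symmetric group.

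We allow any $k$, any $X$, and any action satisfying a F\o lner condition. If no point stabilizer has a finite orbit on the remaining points, then each such map is a composition $X^\Psi\to\prod_uY_u\to\Gamma\backslash\prod_uY_u$, where $\Gamma$ is a canonical pro-algebraic group acting factor by factor. The condition on stabilizers is necessary.

The groups $\Gamma$ are described explicitly for primitive groups without algebraicity, and for the symmetric group acting on $r$-element subsets.
\end{abstract}

\maketitle

\section{Introduction}

By L\"uroth's theorem, every field between $k$ and $k(x)$ is generated by one element. Rovinsky \cite{Lueroth} proposed an equivariant counterpart in infinitely many variables. Let $F|k$ be a regular extension, $\Psi$ an infinite set, and $F_\Psi$ the fraction field of $\bigotimes_{u\in\Psi}F$. One expects every subfield $K$ of $F_\Psi|k$ invariant under the symmetric group $\Sy_\Psi$ to be $(L_\Psi)^H$, where $L\subseteq F$ and $H$ is a (pro-)algebraic group of automorphisms of $L$ acting diagonally.

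In characteristic $0$ this is proved when $\td(F|k)=1$ \cite[Theorem 3.4, Propositions 3.6, 3.8]{Lueroth}, and when $F_\Psi|K$ is algebraic. For other $F$ of characteristic $0$, \cite[Theorem 2.4]{Lueroth} gives a finiteness property of the codimension of $K$ in a suitable $L_\Psi$. In positive characteristic that property is left as \cite[Conjecture 2.2]{Lueroth}; see also \cite{Partial}.

\vspace{2mm}

Our main purpose is to replace $\Sy_\Psi$ by much smaller groups $G$, in any dimension and characteristic. New invariant subfields then appear. For instance, let the variables $x_{ab}$ be labeled by the edges of an infinite complete graph, and let $G$ permute the vertices. The field generated by the elements $x_{ab}-x_{bc}+x_{cd}-x_{da}$ is invariant. It is the fixed field of the infinite-dimensional group of substitutions $x_{ab}\mapsto x_{ab}+t_a+t_b$.

This suggests the following construction. Let $L=(L_u)_{u\in\Psi}$ be a family of finitely generated regular extensions of $k$, and $L_S$ the fraction field of $\bigotimes_{u\in S}L_u$. A {\sl gauge group} $\Gamma$ of $L$ is a system of algebraic subgroups\footnote{An algebraic group is a $k$-group scheme of finite type, possibly disconnected or non-reduced. The functor $\Bir$ of birational automorphisms is recalled in Appendix~\ref{bir}.} $\Gamma_S\subseteq\prod_{u\in S}\Bir(L_u)$, for finite $S\subseteq\Psi$, such that the projections induce faithfully flat maps $\Gamma_T\to\Gamma_S$ for $S\subseteq T$. Set
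\[(L_\Psi)^\Gamma:=\bigcup_S(L_S)^{\Gamma_S}.\]
We call $\Gamma$ {\sl rigid} if each coordinate is determined by the others: for each $u$ there is a finite $S\not\ni u$ such that $\Gamma_{S\cup\{u\}}\to\Gamma_S$ is an isomorphism.

We say that a group $G$ acting on $\Psi$
\begin{itemize}
\item has {\sl no finite suborbits} if, for each $u\in\Psi$, the stabilizer $G_u$ has no finite orbit on $\Psi\sm\{u\}$;
\item has {\sl no algebraicity} if, for each finite $W\subseteq\Psi$, the pointwise stabilizer of $W$ has no finite orbit on $\Psi\sm W$;
\item is {\sl F\o lner} if, for each $u\in\Psi$ and finite $W\subseteq\Psi$, there is a finite non-empty $\Phi\subseteq G$ with $\#(\Phi W)\le2\,\#(\Phi u)$.
\end{itemize}
Any group with a transitive abelian or locally finite subgroup is F\o lner. Among the F\o lner groups with no finite suborbits are the groups without algebraicity acting on $r$-element subsets, $\mathrm{PGL}(V)$ acting on an infinite Grassmannian, and even the group generated by $t\mapsto t+1$ and $t\mapsto2t$ on $\mathbb Z[1/2]$.

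Let $k$ be any field, and $F|k$ be finitely generated and regular. The results are as follows.
\begin{itemize}
\item (Theorem~\ref{main}) {\it If $G$ is F\o lner and has no finite suborbits, then $(L,\Gamma)\mapsto(L_\Psi)^\Gamma$ is a bijection onto the set of $G$-invariant subfields of $F_\Psi|k$. Here $L$ runs over the $G$-stable families of subfields of $F|k$, and $\Gamma$ over the rigid $G$-invariant gauge groups of $L$.} Arbitrary regular $F|k$ are treated in Corollary~\ref{limit}.
\item (Proposition~\ref{failure}) If $G$ has a finite suborbit, then some invariant subfield of $k(x,y)_\Psi$ is not of the form $(L_\Psi)^\Gamma$. Thus we know exactly which F\o lner groups satisfy L\"uroth's theorem in this form. The F\o lner condition cannot be omitted.
\item (Theorem~\ref{primitive}) If $G$ is primitive and has no algebraicity, then every invariant subfield is $(L_\Psi)^H$ with $H$ acting diagonally. The special case $G=\Sy_\Psi$ gives the description expected in \cite{Lueroth}, and Conjecture 2.2 there.
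\item (Theorem~\ref{subsets}) If $\Psi$ consists of the $r$-element subsets of an infinite set $\Upsilon$ and $G=\Sy_\Upsilon$, then every invariant subfield is given by $L\subseteq F$ and algebraic groups $H_0,\dots,H_{r-1}$ with $[H_i,H_j]\subseteq H_{i+j}$. For each $J\subset\Upsilon$ with $\#J<r$, a copy of $H_{\#J}$ acts on the factors whose labels contain $J$.
\end{itemize}
For groups with no finite suborbits that are not F\o lner, we obtain only a criterion for an individual subfield to be of the form $(L_\Psi)^\Gamma$. We do not know whether, for some such group, all invariant subfields satisfy it.

The proof has two parts. (a) A counting argument shows that $K$ is linearly disjoint from each $F_S$ over $K\cap F_S$. It is an analogue, for transcendence degrees, of the bound of Katz and Trevisan for locally decodable codes \cite{KT}; the random choice in Lemma~\ref{star} is theirs. (b) This linear disjointness yields a cocycle with values in $\prod_u\Bir(L_u)$. Its values are shown to form algebraic groups, in the spirit of the group chunk theorems of Weil and Artin \cite{Weil,Artin}. Semilinear representations, the main tool of \cite{Lueroth}, are not needed.

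There are parallels in ergodic theory. The condition on suborbits occurs in the study of generalized Bernoulli actions \cite{PV}. Theorem~\ref{primitive} resembles the de Finetti theorems of \cite{JT,Tsankov}, although for measures its hypotheses are not sufficient \cite{JP}.

\subsection{Notation}\label{notation}
Fields, algebras and their homomorphisms are over $k$, as are unlabeled tensor products. We write $u$ for $\{u\}$. A {\sl family} $F=(F_u)_{u\in\Psi}$ always consists of finitely generated regular extensions of $k$. It is a {\sl $G$-family} if $G$ acts on $F_\Psi|k$ so that $gF_u=F_{gu}$. The {\sl constant} families above are examples, but in general $G_u$ may act non-trivially on $F_u$.

For a subfield $K\subseteq F_\Psi$ set $K_S:=K\cap F_S$. We call $K$ {\sl transversal} if $K$ and $F_S$ are linearly disjoint over $K_S$ for all finite $S$.

We use the following standard facts; see \cite[Ch.~VIII]{Lang} for linear disjointness and \cite{Neumann} for (N).
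\begin{itemize}
\item[(T)] If $N_1,N_2$ are linearly disjoint over $N_0$, and $N_0\subseteq N_i'\subseteq N_i$, then $N_1N_2'$ and $N_1'N_2$ are linearly disjoint over $N_1'N_2'$. In particular, $N_1'N_2'$ is their intersection.
\item[(C)] Subfields $K,N$ of a field are linearly disjoint over $K\cap N$ if and only if the following holds: whenever $c_0=\sum_{i=1}^ma_ic_i$ with $c_i\in K$, $a_i\in N$ and $c_1,\dots,c_m$ linearly independent over $N$, all $a_i$ lie in $K$.
\item[(D)] Let $V$ be a $k$-vector space. An $N$-subspace $W\subseteq N\otimes V$ has a smallest {\sl field of definition} $N_0\subseteq N$. It is generated by the coordinates of the images of the elements of $V$ in a basis of $(N\otimes V)/W$ chosen from $V$. Hence two homomorphisms $N\to R$ that extend $W$ to the same submodule of $R\otimes V$ agree on $N_0$.
\item[(N)] If a group acts without finite orbits, then for any finite sets $S,A$ it contains an element $g$ with $gS\cap A=\varnothing$.
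\end{itemize}

\section{Position of invariant subfields with respect to the fields \texorpdfstring{$F_S$}{FS}}

\subsection{A condition on the group}
\begin{lemma}\label{star} The group $G$ is F\o lner and has no finite suborbits if and only if
\begin{equation}\tag{$\star$}
\inf_\Phi\frac{\#(\Phi S)}{\#(\Phi u)}=0\quad\text{for all }u\in\Psi\text{ and all finite }S\subseteq\Psi\sm u,
\end{equation}
where $\Phi$ runs over the finite non-empty subsets of $G$. \end{lemma}
\begin{proof} Clearly, $(\star)$ implies the F\o lner condition. It excludes finite suborbits, since $\#(\Phi u)\le\#(G_su)\cdot\#(\Phi s)$.

Conversely, let $S\ne\varnothing$ and $0<\varepsilon<1$. Take $m$ with $(1-\varepsilon^{\#S})^m\le1/2$. By (N), there are $g_1,\dots,g_m\in G_u$ with pairwise disjoint sets $g_iS$. Let $W$ be the union of these sets, and choose $\Phi$ with $\#(\Phi W)\le2\,\#(\Phi u)$. Form $A\subseteq\Phi W$ by keeping each point independently with probability $\varepsilon$. Let $B$ be the set of those $b\in\Phi u$ for which some $g\in G$ satisfies $gu=b$ and $gS\subseteq A$.

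The expectation of $\#B$ is at least $\#(\Phi u)/2$, and that of $\#A$ is at most $2\varepsilon\,\#(\Phi u)$. So $\#A<5\varepsilon\,\#B$ for some outcome. Choosing one such $g$ for each $b\in B$, we get a set for which the ratio in $(\star)$ is less than $5\varepsilon$. \end{proof}

\begin{example}\label{examples} (a) Let $G$ act on an infinite set $\Upsilon$ with no algebraicity. Then its action on the set $\binom\Upsilon r$ of $r$-element subsets satisfies $(\star)$ for each $r\ge1$.

Indeed, let $u=\{i_1,\dots,i_r\}$, and let $W_0\subset\Upsilon$ be the union of $u$ and all members of $S$. For $j=1,\dots,r$ in turn, choose a set $\Phi_j$ of $n$ elements of $G$ that fix $W_{j-1}\sm i_j$ pointwise and send $i_j$ to distinct points outside $W_{j-1}$. Put $W_j:=W_{j-1}\cup\Phi_ji_j$. For $g_j\in\Phi_j$, the product $g_r\cdots g_1$ sends $i_j$ to $g_ji_j$ and fixes $W_0\sm u$. Each $s\in S$ misses some $i_j$. So $\Phi:=\Phi_r\cdots\Phi_1$ satisfies $\#(\Phi u)=n^r$ and $\#(\Phi s)\le n^{r-1}$.

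(b) Suppose that each finite subset of $\Psi$ lies in an orbit of a finite or abelian subgroup of $G$. Then $G$ is F\o lner: use the finite subgroup itself, or a F\o lner set in the abelian group modulo the stabilizer.

This applies to $\mathrm{PGL}(V)$ acting on the set of $r$-dimensional subspaces of $V$. Over a finite field, finitely many of them lie in a finite space. Over an infinite field they have a common complement, and the subspaces with a given complement form an orbit of an abelian group. If the Grassmannian is infinite, there are no finite suborbits, because the stabilizer of $U$ in $\mathrm{GL}(V)$ is transitive on $V\sm U$. \end{example}

\subsection{The subfamily attached to an invariant subfield}
\begin{proposition}\label{subfamily} Let $G$ have no finite suborbits, $F$ be a $G$-family, and $K\subseteq F_\Psi$ be an invariant subfield. There is a unique subfamily $L$ of $F$ such that $K\subseteq L_\Psi=KL_{\Psi\sm A}$ for all finite $A\subseteq\Psi$. It is $G$-stable. \end{proposition}
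\begin{proof} Fix $u$, and set $N:=F_{\Psi\sm u}$, $M:=KN$. The required property forces $M=L_uN$, hence $L_u=M\cap F_u$. We define $L_u$ by the last formula; the resulting family is $G$-stable.

Let $M_0\subseteq M$ be the field of definition of the kernel $J$ of $M\otimes F_u\to F_\Psi$. The ideal $J$ is finitely generated, so $M_0|k$ is finitely generated. Also $M_0$ is $G_u$-stable. The smallest finite $S$ with $M_0\subseteq F_S$ is therefore $G_u$-stable, so $M_0\subseteq F_u$. Now $M\otimes_{M_0}F_u=(M\otimes F_u)/J$ embeds into $F_\Psi$. Thus $M_0=L_u$, and (T) gives $M=M\cap F_uN=L_uN$.

So $K\subseteq L_uF_{\Psi\sm u}$ for all $u$. By (T) and induction on $\#S$, we have $K\subseteq L_SF_{\Psi\sm S}$ for all finite $S$. Hence $K_S\subseteq L_S$ and $K\subseteq L_\Psi$. The fields $L_\Psi$ and $N$ are linearly disjoint over $L_{\Psi\sm u}$, so (T) gives $KL_{\Psi\sm u}=L_\Psi\cap KN=L_\Psi$.

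It follows that $L_u\subseteq KL_S$ for a finite $S\not\ni u$. By (N), an element of $G_u$ moves $S$ off any given finite set $A$. \end{proof}

\subsection{Transversality}
\begin{proposition}\label{transversal} If $G$ satisfies $(\star)$ and $F$ is a $G$-family, then every invariant subfield $K\subseteq F_\Psi$ is transversal. \end{proposition}
\begin{proof} By (C), with the roles of the two fields exchanged, the class of fields $N$ that are linearly disjoint from $K$ over $K\cap N$ is closed under intersections. So it suffices to treat the fields $F_{\Psi\sm u}$. Let
\begin{equation}\label{relation} c_0=\sum_{i=1}^ma_ic_i,\qquad c_i\in K,\quad a_i\in F_{\Psi\sm u},\end{equation}
with $c_1,\dots,c_m$ linearly independent over $F_{\Psi\sm u}$. We must show that $a_i\in K$.

Choose a finite $S\not\ni u$ with $a_i\in F_S$ and $c_i\in F_{S\cup u}$ for all $i$. Let $n\ge\td(F_s|k)$ for all $s\in S$. Choose $\Phi$ such that $A:=\Phi S$ satisfies $4n\,\#A<\#(\Phi u)$. Shrinking $\Phi$, we may assume that the points $gu$, $g\in\Phi$, are distinct.

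{\it Claim. Let $N\supseteq F_A$ be a subfield of an extension of $F_\Psi$, with $\td(N|k)\le2n\,\#A$. Then $gc_1,\dots,gc_m$ are linearly independent over $N$ for more than half of the elements $g\in\Phi$.}

Let $B$ consist of those $b\in\Phi u$ for which $F_b$ and $N$ are not algebraically independent over $k$. Then
\[\td(F_B|k)\le\td(N|k)+\td(NF_B|N)\le\td(N|k)+\td(F_B|k)-\#B,\]
so $\#B\le2n\,\#A<\#\Phi/2$. If $gu\notin B$, then $F_{gu}$, being regular, is linearly disjoint from $N$ over $k$. By (T), $F_{gS\cup gu}$ is then linearly disjoint from $N$ over $F_{gS}$. The elements $gc_1,\dots,gc_m\in F_{gS\cup gu}$ are linearly independent over $F_{gS}$, which proves the claim.

{\it Each $a_j$ is purely inseparable over $K$.} Otherwise some $K$-embedding $\sigma$ of $F_\Psi$ into a large algebraically closed extension of $F_\Psi$ moves $ga_j$ for at least half of the $g\in\Phi$. Indeed, if $a_j$ is transcendental over $K$, take $\sigma(F_\Psi)$ algebraically independent from $F_\Psi$ over $K$. If it is algebraic, consider the finite automorphism group of the normal closure of $K(\Phi a_j)|K$. Each $ga_j$ is moved by at least half of this group, so some element moves $ga_j$ for at least half of the $g$; extend it to $F_\Psi$.

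From \eqref{relation} we get $\sum_i(\sigma(ga_i)-ga_i)\,gc_i=0$ for all $g\in\Phi$. This contradicts the claim for $N=F_A\,\sigma(F_A)$.

{\it Each $a_j$ lies in $K$.} We may assume that the characteristic is $p>0$. Let $K'$ be generated over $K$ by all $ga_i$, $g\in G$. Then $K'^q\subseteq K$ for a power $q$ of $p$. Suppose that $K'\ne K$. Then $K'\ne KK'^p$, so $\mathrm da_j\ne0$ in $\Omega_{K'|K}$ for some $j$. By invariance, $\mathrm d(ga_j)\ne0$ for all $g$. As $K'$ is infinite, it has a $K$-derivation $\partial$ with $\partial(ga_j)\ne0$ for all $g\in\Phi$.

The field $N_0:=k(ga_i\mid g\in\Phi,\ 1\le i\le m)$ lies in $F_A$, so it has a separating transcendence basis $t_1,\dots,t_d$ over $k$ with $d\le n\,\#A$. Hence $\partial N_0\subseteq N:=F_A(\partial t_1,\dots,\partial t_d)$. The relations $\sum_i\partial(ga_i)\,gc_i=0$ again contradict the claim. \end{proof}

\begin{lemma}\label{necessary} For any subfamily $L$ of a family $F$ and any gauge group $\Gamma$ of $L$, the field $K=(L_\Psi)^\Gamma$ is transversal in $F_\Psi$. \end{lemma}
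\begin{proof} As $L_\Psi$ and $F_S$ are linearly disjoint over $L_S$, we may assume that $F=L$. Take a relation as in (C) with $N=L_S$, and a finite $T\supseteq S$ with all $c_i\in L_T$. For $\gamma\in\Gamma_T(R)$ we get $\sum_i(\gamma a_i-a_i)c_i=0$ in $R(L_S)\otimes_{L_S}L_T\subseteq R(L_T)$; see Lemma~\ref{rings}. Hence $\gamma a_i=a_i$. \end{proof}

\section{Invariant subfields of \texorpdfstring{$F_\Psi$}{F} as fixed fields}

\subsection{The gauge group of a transversal subfield}
No group $G$ is involved in this subsection. We use the notation $R(N)$ and $f^x$ of Appendix~\ref{bir}.

\begin{proposition}\label{group} Let $L$ be a family, and $K\subseteq L_\Psi$ a transversal subfield with $L_\Psi=KL_{\Psi\sm A}$ for all finite $A$. Let $\mathcal G\subseteq\prod_u\Bir(L_u)$ be the subgroup functor that fixes $K$ pointwise. Then $\mathcal G=\varprojlim\Gamma_S$ for a canonically defined rigid gauge group $\Gamma$, and $K$ is the fixed field both of $\mathcal G$ and of $\Gamma$. \end{proposition}
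\begin{proof} Say that a finite set $S$ {\sl controls} a finite set $A$ if $S\cap A=\varnothing$ and $L_A\subseteq KL_S$. Every $A$ is controlled by some $S$.

Set $C_S:=L_S\otimes_{K_S}L_S$ and $C:=L_\Psi\otimes_KL_\Psi$. Then $C$ is faithfully flat over $C_S$. Indeed, it is faithfully flat over $KL_S\otimes_KKL_S$. By transversality, this ring is obtained from $K\otimes_{K_S}C_S$ by inverting the non-zero elements of two copies of the domain $K\otimes_{K_S}L_S$. These elements are not zero divisors in the non-zero ring $K\otimes_{K_S}\kappa$, for any residue field $\kappa$ of $C_S$.

{\it Step 1: a cocycle.} Let $S$ control $A$. Transversality and (T) give
\[L_{A\cup S}=KL_S\cap L_{A\cup S}=K_{A\cup S}L_S.\]
So $L_S(L_A)$ is the fraction field of $L_S\otimes_{K_S}K_{A\cup S}$, and in particular $K_{A\cup S}|K_S$ is regular. By Lemma~\ref{rings}(ii), each homomorphism $x\colon L_S\to R$ gives an isomorphism
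\[R(K_{A\cup S}|K_S)\xrightarrow{\sim}R(L_A),\qquad f\mapsto f^x,\]
whose source depends only on $x|_{K_S}$. Thus, if $x,y\colon L_S\to R$ agree on $K_S$, there is a unique $h_A(x,y)\in\Bir(L_A)(R)$ with
\begin{equation}\label{cocycle} h_A(x,y)(f^y)=f^x\quad\text{for all }f\in K_{A\cup S}.\end{equation}
By uniqueness, $h_A$ is compatible with enlarging $S$. It restricts to $h_u$ on $R(L_u)$ for $u\in A$, so it is the product of the $h_u$. Uniqueness also shows that, if $(\gamma_A,\gamma_S)\in\Bir(L_A)(R)\times\Bir(L_S)(R)$ fixes $K_{A\cup S}$, then
\begin{equation}\label{recover} \gamma_A=h_A(\iota,\gamma_S)\quad\text{over }R(L_S),\end{equation}
where $\iota\colon L_S\to R(L_S)$ is the inclusion.

{\it Step 2: the fixed field.} Let $x,y\colon L_\Psi\to C$ be the two coprojections. By \eqref{cocycle}, the element $h:=(h_u(x,y))_{u\in\Psi}$ fixes each $K_A$, so $h\in\mathcal G(C)$. If $S$ controls $A$, then \eqref{cocycle} also gives a homomorphism
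\[C_{A\cup S}\to C_S(L_A),\qquad f_1\otimes f_2\mapsto f_1^x\cdot h_A(x,y)(f_2^y).\]
It is injective, since $C_{A\cup S}$ is a localization of $C_S\otimes_{K_S}K_{A\cup S}$, which embeds into the target. If $f\in L_A$ is fixed by $h$, it follows that $f\otimes1=1\otimes f$ in $C_{A\cup S}$, so $f\in K$. Thus $K$ is the fixed field of $\mathcal G$.

{\it Step 3: the components of $\mathcal G$ are algebraic.} Let $S$ control $u$. Set $K':=K_{S\cup u}\subseteq L_S(L_u)$, and let $M\subseteq L_S$ be the coefficient field of $K'$ (Lemma~\ref{coefficients}). It contains $K_S$. By (T),
\[MK'=ML_u\cap L_SK'=ML_u.\]
So Step 1 applies with $M$ in place of $L_S$: the element $h_u(x,y)$ is defined for any $x,y\colon M\to R$ that agree on $K_S$. By \eqref{cocycle} and Lemma~\ref{coefficients}(i), $y$ is now determined by $x$ and $h_u(x,y)$.

Let $H_u\subseteq\Bir(M)\times\Bir(L_u)$ be the subgroup functor fixing $K'$. It is admissible in the sense of Appendix~\ref{bir}, by Lemma~\ref{rings}(iii) and because $K'|k$ is finitely generated. For $(\beta,\gamma)\in H_u(R)$, formula \eqref{recover} reads $\gamma=h_u(\iota,\beta)$ over $R(M)$. Hence $\gamma$ determines $\beta$, and we regard $H_u$ as a subsheaf of $\Bir(L_u)$.

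By Lemma~\ref{coefficients}(ii), the $u$-th component of any point of $\mathcal G$ lies in $H_u$. This applies to $h\in\mathcal G(C)$. As $C$ is faithfully flat over $C_M:=M\otimes_{K_S}M$, the universal element $h_u(x,y)$ lies in $H_u(C_M)$. Regard $Z:=\Spec C_M$ as an $M$-scheme via $x$. We have obtained a monomorphism $Z\to(H_u)_M$ such that each point of $H_u(R)$ belongs to $Z$ over $R(M)$. By Lemma~\ref{representable}, $H_u$ is an algebraic group.

Each point of $H_u(R)$ lifts to $\mathcal G$ over the faithfully flat $R$-algebra $R(M)\otimes_{C_M}C$. So $H_u$ is the sheaf-theoretic image of $\mathcal G$, and does not depend on $S$.

{\it Step 4.} For finite $T$, let $\Gamma'_T$ be the closed subgroup of $\prod_{u\in T}H_u$ fixing $K_T$. As $T\supseteq S$ grows, the images of $\Gamma'_T$ in $\Gamma'_S$ stabilize, by noetherianity. Let $\Gamma_S$ be the stable image. These groups form a gauge group with $\varprojlim\Gamma_S=\varprojlim\Gamma'_S=\mathcal G$ and $\Gamma_u=H_u$. It is rigid by \eqref{recover}, and its fixed field is $K$ by Step 2. \end{proof}

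We keep the notation of this proof. By Step 3, $h_u(x,y)$ is always a point of $\Gamma_u$.

\begin{lemma}\label{restriction} Let $K,L,\Gamma$ be as in Proposition~\ref{group}. Let $\Delta$ be a gauge group of a family $N\supseteq L$ that fixes $K$. Then $\Delta$ preserves each $L_u$, and restriction gives homomorphisms $\pi\colon\Delta_T\to\Gamma_T$. \end{lemma}
\begin{proof} Let $S$ control $u$. Since $K_{S\cup u}N_S=L_uN_S$, the coefficient field of $K_{S\cup u}\subseteq N_u(N_S)$ is $L_u$. By Lemma~\ref{coefficients}(ii), $\Delta_{S\cup u}$ preserves $L_u$. By descent, so does $\Delta_u$. The restrictions lie in $\Gamma_u$ by \eqref{recover} and descent. So $\Delta_T$ maps to $\Gamma'_T$. It maps to $\Gamma_T$, because the transition maps of $\Delta$ are faithfully flat. \end{proof}

\subsection{The classification}
The next lemma is the Dedekind--Artin argument, adapted to group schemes.

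\begin{lemma}\label{dedekind} Let $N|k$ be finitely generated and regular, and $\Delta\subseteq\Bir(N)$ an algebraic subgroup. Let $\Lambda$ be the product of the local rings of $\Delta$ at its generic points, and $\delta\in\Delta(\Lambda)$ the tautological point. Then the map $N\otimes_{N^\Delta}N\to\Lambda(N)$, $f_1\otimes f_2\mapsto f_1\delta(f_2)$, is injective. In particular, $\td(N|N^\Delta)\le\dim\Delta$. \end{lemma}
\begin{proof} Suppose that $\delta(f_0)=\sum_{i=1}^mc_i\delta(f_i)$, where $c_i,f_i\in N$ and $\delta(f_1),\dots,\delta(f_m)$ are linearly independent over $N$. This is a closed condition on $\delta$, and algebraic groups have no embedded points. So it holds for all points of $\Delta$. Given $\gamma\in\Delta(R)$, write it for $\gamma^{-1}\delta$ and apply $\gamma$. This gives $\sum_i(\gamma c_i-c_i)\delta(f_i)=0$ in $R(N)\otimes_N\Lambda(N)\subseteq(R\otimes\Lambda)(N)$. Hence $c_i\in N^\Delta$ and $f_0=\sum_ic_if_i$, which proves injectivity.

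The ring $\Lambda(N)$ is artinian, and its residue fields have transcendence degree $\dim\Delta$ over $N$. A polynomial $N$-subalgebra embeds into one of them. This gives the last assertion. \end{proof}

\begin{proposition}\label{unique} Assume $(\star)$. Let $\Delta$ be a rigid $G$-invariant gauge group of a $G$-family $N$, and $K:=(N_\Psi)^\Delta$. Let $(L,\Gamma)$ be the pair attached to $K$ by Propositions~\ref{subfamily}, \ref{transversal} and~\ref{group}. Then $L=N$ and $\Gamma=\Delta$. \end{proposition}
\begin{proof} We have $L\subseteq N$; let $\pi$ be as in Lemma~\ref{restriction}. Fix $u$ and a finite $S\not\ni u$ with $\Delta_{S\cup u}\cong\Delta_S$. For finite non-empty $\Phi\subseteq G$, set $A:=\Phi S$ and $B:=\Phi u$. By invariance, $\Delta_{A\cup B}\cong\Delta_A$. As $K_B\subseteq L_B$, Lemma~\ref{dedekind} gives
\[\#B\cdot\td(N_u|L_u)\le\td(N_B|K_B)\le\dim\Delta_B\le\dim\Delta_A\le\#A\cdot\sum_{s\in S}\dim\Delta_s.\]
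By $(\star)$, $N_u|L_u$ is finite, and this holds for every $u$. So the kernel of $\Delta_s\to\Gamma_s$ has finitely many geometric points; let $\nu_s$ be its order as a group scheme. Put $\nu:=\prod_{s\in S}\nu_s$. Then $\pi\colon\Delta_A\to\prod_{a\in A}\Gamma_a$ is a finite morphism with fibres of length at most $\nu^{\#A}$. We claim that
\begin{equation}\label{degree} m:=[N_u:L_u]^{\#B}\le\nu^{\#A}.\end{equation}

Choose a finite $T\supseteq A\cup B$ containing a set that controls $A$ (with respect to $L$). Apply Lemma~\ref{dedekind} to $\Delta_T$ and $N_T$. Let $D\subseteq\Lambda(N_T)$ be the localization of $N_T\otimes_{K_T}L_T$ at the elements invertible in $\Lambda(N_T)$. It is noetherian. By prime avoidance, its maximal ideals are contracted from $\Lambda(N_T)$. A basis $f_1,\dots,f_m$ of $N_B|L_B$ is linearly independent over $L_T$, so the $\delta(f_i)$ are linearly independent over $D$.

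By \eqref{recover}, the $\Lambda(N_T)$-point $\pi(\delta_A)$ of $\prod_{a\in A}\Gamma_a$ comes from a $D$-point. Algebraic groups are quasi-projective, so the finitely many closed points of $\Spec D$ map into an affine open set $U$. Then all of $\Spec D$ does. Write $\pi^{-1}(U)=\Spec R$, and let $D'$ be the image of $D\otimes_{\mathcal O(U)}R$ in $\Lambda(N_T)$. The $D$-module $D'$ is locally generated by $\nu^{\#A}$ elements.

The tautological $R$-point of $\Delta_A\cong\Delta_{A\cup B}$ sends the $f_i$ to fractions with a common primitive denominator $w\in R\otimes N_B$. Thus the elements $w\delta(f_i)$ lie in $D'$. They are linearly independent over $D$, since $w$ is invertible in $\Lambda(N_T)$. Comparing lengths at a minimal prime of $D$ gives \eqref{degree}. By $(\star)$, we conclude that $N=L$.

Now $\Delta_A\subseteq\Gamma_A$ for all finite $A$. For the converse, let $S$ control $A$, and put $T:=A\cup S$. Under the injections $C_S\subseteq C_T\subseteq\Lambda(L_T)$, the universal point $h_A(x,y)$ becomes $\delta_A$, by \eqref{recover}. So it lies in the closed subscheme $\Delta_A$ of $\prod_{a\in A}\Gamma_a$. Applying \eqref{recover} to points of $\Gamma_T$, we get $\Gamma_A\subseteq\Delta_A$. \end{proof}

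\begin{theorem}\label{main} Let $k$ be a field, $G$ a group acting on a set $\Psi$ with no finite suborbits, and $F$ a $G$-family.
\begin{enumerate}
\item[(i)] A $G$-invariant subfield of $F_\Psi|k$ is of the form $(L_\Psi)^\Gamma$, for a subfamily $L$ and a gauge group $\Gamma$ of $L$, if and only if it is transversal.
\item[(ii)] If $G$ is F\o lner, then every $G$-invariant subfield of $F_\Psi|k$ equals $(L_\Psi)^\Gamma$ for a unique pair consisting of a $G$-stable subfamily $L$ and a rigid $G$-invariant gauge group $\Gamma$ of $L$. Every such pair occurs.
\end{enumerate}\end{theorem}
\begin{proof} Part (i) follows from Lemma~\ref{necessary} and Propositions~\ref{subfamily} and~\ref{group}. In (ii), all invariant subfields are transversal by Lemma~\ref{star} and Proposition~\ref{transversal}. The group $\Gamma$ of Proposition~\ref{group} is $G$-invariant because it is canonical. Conversely, an invariant pair has an invariant fixed field, from which it is recovered by Proposition~\ref{unique}. \end{proof}

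\begin{corollary}\label{limit} Let $G$ be F\o lner with no finite suborbits, $F|k$ an arbitrary regular extension, and $K\subseteq F_\Psi$ an invariant subfield. For each finitely generated $F'\subseteq F$, write $K\cap F'_\Psi=(L'_\Psi)^{\Gamma'}$ as in Theorem~\ref{main}. Then the $L'$ increase with $F'$, and the $\Gamma'$ form a projective system with surjective transition maps. Thus $K$ is the fixed field of the pro-algebraic group $\varprojlim\Gamma'$ acting on $\bigcup L'_\Psi$. \end{corollary}
\begin{proof} Let $F'\subseteq F''$. The formula for $L_u$ in the proof of Proposition~\ref{subfamily} gives $L'\subseteq L''$. By Lemma~\ref{restriction}, $\Gamma''$ maps to $\Gamma'$. The image is a rigid invariant gauge group with fixed field $K\cap L'_\Psi=K\cap F'_\Psi$. By uniqueness, it is $\Gamma'$. \end{proof}

\begin{remark} Non-constant families allow one to treat some actions with finite suborbits. Let $\Theta$ be the set of $r$-tuples of distinct elements of an infinite set $\Upsilon$, or its quotient by a subgroup of $\Sy_r$. Collecting the factors over each $r$-element subset presents $F_\Theta$ as the field of an $\Sy_\Upsilon$-family on $\binom\Upsilon r$. So Theorem~\ref{main} also classifies the $\Sy_\Upsilon$-invariant subfields of $F_\Theta$. \end{remark}

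\section{Invariant subfields of \texorpdfstring{$F_\Psi$}{F} for particular groups}
In this section the family $F$ is constant. If $G$ is transitive, a $G$-stable subfamily is constant as well.

\subsection{Primitive groups without algebraicity}
\begin{theorem}\label{primitive} Let $G$ act on an infinite set $\Psi$ primitively and with no algebraicity. Let $F|k$ be finitely generated and regular. Then every $G$-invariant subfield of $F_\Psi|k$ is $(L_\Psi)^H$ for a unique subfield $L$ of $F|k$ and a unique algebraic subgroup $H\subseteq\Bir(L)$, acting diagonally. In particular, it is $\Sy_\Psi$-invariant. \end{theorem}
\begin{proof} Theorem~\ref{main} applies by Example~\ref{examples}(a). Diagonal groups are rigid, so it remains to show that any rigid invariant $\Gamma$ is diagonal. Write $u\sim v$ if $\gamma_u=\gamma_v$ identically on $\Gamma_{\{u,v\}}$. This is an invariant equivalence relation. By rigidity, $\gamma_u=\varphi(\gamma_S)$ for a finite $S\not\ni u$ and a homomorphism $\varphi\colon\Gamma_S\to\Bir(L)$. If $g$ fixes $S$ pointwise, invariance gives $\gamma_{gu}=\varphi(\gamma_S)$, so $gu\sim u$. Some such $g$ moves $u$. By primitivity, all points are equivalent. \end{proof}

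For example, a subfield of $k(x_t\mid t\in\mathbb Q)$ over $k$ that is invariant under the order-preserving permutations of $\mathbb Q$ is invariant under all permutations.

\begin{remark} For arbitrary regular $F|k$, Corollary~\ref{limit} now gives $K=(L_\Psi)^H$ with $L=\bigcup L'$ and $H=\varprojlim H'$. The algebraic closure $\overline L$ of $L$ in $F$ is the field predicted by \cite[Conjecture 2.2]{Lueroth}. Indeed, if $N\subseteq\overline L$ has finite transcendence degree, then $NL'|L'$ is algebraic for some $L'$, and $\td((NL')_\Psi|K\cap L'_\Psi)\le\dim H'$. Any other field with the conjectured properties contains $\overline L$. It cannot be larger, since the copies of an element of $F\sm\overline L$ are algebraically independent over $K$. \end{remark}

\subsection{The symmetric group acting on subsets}
Let $\Upsilon$ be infinite, $r\ge1$, $\Psi=\binom\Upsilon r$ and $G=\Sy_\Upsilon$. For an element $h$ of a group $H$ and a finite $J\subset\Upsilon$, let $h_J\in H^\Psi$ be the function equal to $h$ at the sets $e\supseteq J$, and to $1$ elsewhere.

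The next lemma is the analogue, for all $r$, of \cite[Lemma 3.5]{Lueroth}. Its linear version is related to \cite{Gray}, and the groups that arise resemble the cube groups of Host and Kra \cite{HK}.

\begin{lemma}\label{stars} Let $H$ be a discrete group, $P\subseteq H^\Psi$ a closed $G$-invariant subgroup, and $W\subset\Upsilon$ a finite set. Order the subsets $J\subseteq W$ with $\#J\le r$ by non-decreasing size. Then each $\gamma\in P$ agrees on $\binom Wr$ with an ordered product $\prod_J(h^J)_J$ whose factors all lie in $P$. \end{lemma}
\begin{proof} For $I\subseteq\Upsilon$, let $P[I]$ be the closure of the restriction of $P$ to $\binom Ir$. An injection $I'\to I$ agrees with a permutation on each finite set, so pullback maps $P[I]$ to $P[I']$.

Choose a countably infinite $I\subset\Upsilon$ and sets $\Upsilon\sm I=W_0\supset W_1\supset\dots\supset W_r=W$ with infinite successive differences. We construct $\gamma_j\in P[I\cup W_j]$, equal to $\gamma$ on $\binom Wr$, such that $\gamma_j(e)$ depends only on $e\sm I$ when $\#(e\cap I)\le j$. Start with $\gamma_0:=\gamma$.

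Given $\gamma_{j-1}$, fix $J_0\in\binom Ij$. For $J\in\binom Ij$, let $\gamma^J$ be the pullback of $\gamma_{j-1}$ along a bijection $J\cup W_{j-1}\to J_0\cup W_{j-1}$ that is the identity on $W_{j-1}$. Then $\gamma_{j-1}^{-1}\gamma^J\in P[J\cup W_{j-1}]$ equals $1$ at all $e\not\supseteq J$. Pull it back along an injection $I\cup W_j\to J\cup W_{j-1}$ that is the identity on $J\cup W_j$. The result $\delta^J\in P[I\cup W_j]$ again equals $1$ at all $e\not\supseteq J$. Set
\[\gamma_j:=\gamma_{j-1}\prod_J\delta^J,\]
with the factors in any fixed order; the product is finite at each $e$. If $\#(e\cap I)<j$, then $\gamma_j(e)=\gamma_{j-1}(e)$. If $\#(e\cap I)=j$, then $\gamma_j(e)=\gamma_{j-1}((e\sm I)\cup J_0)$. So $\gamma_j$ is as required.

In the end $\gamma_r(e)=\eta(e\cap W)$ for some function $\eta$. The function $e\mapsto\eta(e\cap W)$ on all of $\Psi$ lies in $P$, since on each finite set it is a pullback of $\gamma_r$. Let $J$ be the first subset with $\eta(J)\ne1$. Pulling back along an injection $\Upsilon\to(\Upsilon\sm W)\cup J$ that is the identity on $J$ shows that $\eta(J)_J\in P$. Divide by this element on the left and repeat. \end{proof}

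\begin{theorem}\label{subsets} Let $k$ be any field, $F|k$ be finitely generated and regular, and $K$ be an $\Sy_\Upsilon$-invariant subfield of $F_\Psi|k$, where $\Psi=\binom\Upsilon r$. Then there are a subfield $L$ of $F|k$, an algebraic subgroup $H\subseteq\Bir(L)$ and closed subgroups $H_0,H_1,\ldots\subseteq H$, with
\[[H_i,H_j]\subseteq H_{i+j},\qquad H_j=1\ \text{ for }j\ge r,\]
such that $K$ is the subfield of $L_\Psi$ fixed by the $h_J$ for all finite $J\subset\Upsilon$ and all points $h$ of $H_{\#J}$. \end{theorem}
\begin{proof} Let $(L,\Gamma)$ be given by Theorem~\ref{main}, and $\mathcal G=\varprojlim\Gamma_S$. The group $H:=\Gamma_e$ does not depend on $e$. For $\#J=j\le r$, set $H_j(R):=\{h\in H(R)\mid h_J\in\mathcal G(R)\}$. This is a closed subgroup that depends only on $j$. By rigidity, $H_r=1$. The commutator relations follow from $[h_I,h'_J]=[h,h']_{I\cup J}$, on choosing $\#(I\cup J)=\min(i+j,r)$. Finally, $K$ is the fixed field of $\mathcal G$, and Lemma~\ref{stars} applies to $\mathcal G(R)\subseteq H(R)^\Psi$ for every $R$. \end{proof}

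For curves this extends the list of \cite[Theorem 3.4]{Lueroth} as follows.

\begin{corollary} In Theorem~\ref{subsets}, let $k$ be algebraically closed of characteristic $0$, let $\td(F|k)=1$, and let $K\ne k$ be algebraically closed in $F_\Psi$. Then the $H_j$ can be chosen connected and of one of the following types, where $1\le s<r$:
\begin{enumerate}
\item $H_j=1$ for $j\ge1$, so that $K=(L_\Psi)^{H_0}$;
\item $H_0=\dots=H_s$ is one-dimensional, and $H_j=1$ for $j>s$;
\item $H_0=\mathbb G_{\mathrm a}\rtimes\mathbb G_{\mathrm m}$, $H_1=\dots=H_s=\mathbb G_{\mathrm a}$, and $H_j=1$ for $j>s$.
\end{enumerate}\end{corollary}
\begin{proof} It suffices to consider $k$-points. Restrict the group generated by the $h_J$ to $\binom Wr$. Since $h_Ih'_Jh_I^{-1}=h'_J\,(h'^{-1}hh'h^{-1})_{I\cup J}$, the identity components of the $H_j$ generate a normal subgroup. It has finite index by Lemma~\ref{stars}. As $K$ is algebraically closed in $F_\Psi$, we may therefore replace each $H_j$ by its identity component.

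For $\#J=j<r$ one has $\prod_{i\notin J}h_{J\cup i}=(h^{r-j})_J$. Power maps of connected groups are dominant, so $H_{j+1}\subseteq H_j$. Hence $H_1$ is a nilpotent normal subgroup of $H_0$. A non-trivial connected group acting faithfully on a curve is one-dimensional, $\mathbb G_{\mathrm a}\rtimes\mathbb G_{\mathrm m}$ or $\mathrm{PGL}_2$. The list follows. \end{proof}

\subsection{Groups with other invariant subfields}
\begin{proposition}\label{failure} In each of the following cases, $F_\Psi|k$ has a $G$-invariant subfield that is not $(L_\Psi)^\Gamma$ for any subfamily $L$ and any gauge group $\Gamma$.
\begin{enumerate}
\item[(i)] $G$ has a finite suborbit, and $F=k(x,y)$.
\item[(ii)] $\Psi$ is the vertex set of a regular tree of infinite valency, $G$ is its automorphism group (which has no finite suborbits), and $F=k(x,y,z,w)$.
\end{enumerate}\end{proposition}
\begin{proof} By Lemma~\ref{necessary}, it suffices to find an invariant $K$ that is not transversal. Set $k':=k(x_v\mid v\in\Psi)$.

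(i) Let $O\subseteq\Psi\sm u$ be a finite $G_u$-orbit. For $b=gu$ put $\xi_b:=\sum_{s\in gO}x_s$, and let $K:=k'(y_b^2+y_b\xi_b\mid b\in Gu)$. The elements $1,\xi_u\in K$ are linearly independent over $F_u$. So, by (C), transversality would give $y_u\in K$. But the substitution $y_u\mapsto-y_u-\xi_u$ fixes $K$.

(ii) Let $K$ be generated over $k'$ by $t_{ab}:=y_a+z_b+x_aw_b$ for all ordered pairs of adjacent vertices. If $v\ne v'$ are neighbours of $u$, then
\[t_{uv}-t_{uv'}=(z_v-z_{v'})\cdot1+(w_v-w_{v'})\cdot x_u.\]
By (C) for $F_{\{v,v'\}}$, transversality would give $w_v-w_{v'}\in K$. However, the linear system $t_{ab}=0$ has a solution over $k'$ with arbitrarily prescribed $w$-coordinates. Indeed, moving away from a root, the two equations of each new edge determine $y$ and $z$ at the new vertex. Translation by a suitable solution fixes $K$ and moves $w_v-w_{v'}$. \end{proof}

\appendix
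\section{The functor of birational automorphisms}\label{bir}

Let $N|k$ be regular, and $R$ a $k$-algebra. Call $s\in R\otimes N$ {\sl primitive} if its coordinates in a basis of $N$ generate the unit ideal; equivalently, $s$ is non-zero modulo each maximal ideal of $R$. Let $R(N)=R(N|k)$ be the localization of $R\otimes N$ at the primitive elements. If $R$ is a field, this is the fraction field. A homomorphism $x\colon R\to R'$ induces a homomorphism $R(N)\to R'(N)$, written $f\mapsto f^x$.

For finitely generated $N|k$, set $\Bir(N)(R):=\Aut_R(R(N))$; cf.\ \cite[\S1]{Demazure}. This is a functor, because $R'(N)$ is the localization of $R'\otimes_RR(N)$ at the elements that are non-zero modulo each maximal ideal of $R'$. The {\sl fixed field} of a subgroup functor consists of the elements of $N$ fixed by its $R$-points for all $R$.

Call a functor on $k$-algebras {\sl admissible} if it is an fpqc sheaf, commutes with filtered colimits, and the equality of two $R$-points is represented by a closed subscheme of $\Spec R$.

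\begin{lemma}\label{rings}
{\rm (i)} One has $R\otimes N\subseteq R(N)$. The maximal ideals of $R(N)$ are the $\mathfrak mR(N)$ for maximal $\mathfrak m\subset R$. In particular, $R(N)$ is faithfully flat over $R$.

{\rm (ii)} One has $R(N_1)(N_2)=R(N_1(N_2))$. If $R$ is an algebra over a field $k'\supseteq k$, then $R(k'(N)|k')=R(N|k)$. For a subfield $M\subseteq N$, the ring $R(N)$ contains $R(M)\otimes_MN$ and is faithfully flat over $R(M)$.

{\rm (iii)} The functors $R\mapsto R(N)$ and $\Bir(N)$ are admissible. \end{lemma}
\begin{proof} (i) To see that a primitive element is not a zero divisor, reduce to noetherian $R$, filter $R$ by modules $R/\mathfrak p$, and use that $(R/\mathfrak p)\otimes N$ is a domain.

Next, an ideal of $R\otimes N$ contained in no $\mathfrak m\otimes N$ contains a primitive element. This is clear if $N=k$. Otherwise choose elements $a_i$ of the ideal whose coordinates together generate $R$, all lying in $R\otimes V$ with $\dim_kV<\infty$. Take $t\in N\sm k$ and a valuation of $N|k$ positive on $t$. It takes finitely many values on $V$, so the sum of the spaces $t^{ni}V$ is direct for large $n$. Then $\sum_ia_it^{ni}$ is primitive. The assertion on maximal ideals follows.

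(ii) In each equality, both sides are localizations of the same ring, and by (i) the same elements become units. The ring $R(M)\otimes_MN$ is a localization of $R\otimes N$ at some primitive elements. This gives the inclusion and flatness; faithfulness follows from (i).

(iii) For $R(N)$, compatibility with colimits is clear. A fraction vanishes exactly when the coordinates of its numerator do, which is a closed condition.

Let $R\to R'$ be faithfully flat, and let $f\in R'(N)$ have equal images in $(R'\otimes_RR')(N)$. The formation of the ideal $\{a\in R'\otimes N\mid af\in R'\otimes N\}$ commutes with flat base change, so it descends to an ideal of $R\otimes N$. That ideal lies in no $\mathfrak m\otimes N$, so it contains a primitive element $s$. Then $sf$ descends to $R\otimes N$, and $f\in R(N)$.

It follows that $\Bir(N)$ is a sheaf in which equality is a closed condition. Let $R=\varinjlim R_i$ and $\gamma\in\Bir(N)(R)$. Write $N=k(t_1,\dots,t_d)[\theta]$, where the $t_j$ form a separating transcendence basis. The Jacobian of the $\gamma(t_j)$ is invertible. For large $i$, the $\gamma(t_j)$ lift to $R_i(N)$ with invertible Jacobian, so the lifts are algebraically independent in each fibre. Enlarging $i$, we lift $\gamma(\theta)$ together with its equation. The resulting map $R_i\otimes N\to R_i(N)$ is injective on fibres, so by (i) it extends to $R_i(N)$. Do the same for $\gamma^{-1}$. Identities between endomorphisms can be checked on $t_1,\dots,t_d,\theta$, so $\Bir(N)$ commutes with filtered colimits. \end{proof}

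By (ii), $\Bir(N_1)\times\Bir(N_2)$ is a subgroup of $\Bir(N_1(N_2))$.

\begin{lemma}\label{coefficients} Let $N_1,N_2$ be finitely generated and regular over $k$, and $\Sigma\subseteq N_1(N_2)$. There is a smallest subfield $M\subseteq N_1$ with $\Sigma\subseteq M(N_2)$, the {\sl coefficient field} of $\Sigma$. Moreover:

{\rm (i)} if $x,y\colon M\to R$ satisfy $f^x=f^y$ for all $f\in\Sigma$, then $x=y$;

{\rm (ii)} if $(\gamma_1,\gamma_2)\in\Bir(N_1)(R)\times\Bir(N_2)(R)$ fixes $\Sigma$ pointwise, then $\gamma_1$ preserves $R(M)$. \end{lemma}
\begin{proof} Set $W_f:=\{(a,b)\in(N_1\otimes N_2)^2\mid a=fb\}$. By flatness, the formation of $W_f$ commutes with base change from a field to any algebra. So $f\in M(N_2)$ if and only if $W_f$ is defined over $M$. Now (D) gives the existence of $M$, and (i).

In (ii), $f^{\gamma_1}=\gamma_2^{-1}(f)$ lies in $R(M)(N_2)$ for $f\in\Sigma$. By (i), the two compositions
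\[M\xrightarrow{\gamma_1}R(N_1)\rightrightarrows R(N_1)\otimes_{R(M)}R(N_1)\]
coincide. By faithful flatness, $\gamma_1(M)\subseteq R(M)$, and then $\gamma_1(R(M))\subseteq R(M)$. The same applies to $\gamma_1^{-1}$. \end{proof}

\section{A criterion for representability}

\begin{lemma}\label{representable} Let $H$ be an admissible group functor, and $M|k$ a regular extension. Let $Z\subseteq H_M$ be a subfunctor represented by a localization of a finitely generated $M$-algebra. Suppose that, for each $k$-algebra $R$, the image of $H(R)$ in $H(R(M))$ lies in $Z(R(M))$. Then $H$ is an algebraic group. \end{lemma}
\begin{proof} Extend $Z\to H_M$ to an affine $M$-scheme $Z'$ of finite type of which $Z$ is a localization. The closed subscheme $Z'\times_{H_M}Z'$ of $Z'\times_MZ'$ restricts to the diagonal on $Z\times_MZ$, so it is the diagonal after shrinking $Z'$. Thus we may assume that $Z$ is of finite type over $M$. The map $Z\to H$ factors through an affine $k$-scheme $T$ of finite type. By the hypothesis, $T\to H$ is an epimorphism of sheaves.

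Let $\zeta$ be the generic point of a component of $Z$ of maximal dimension $d$.

{\it Claim. Let $R$ be a local $M$-algebra and $\gamma\in H(R)$. If the reduction of $\gamma$ to the residue field is a point of $Z$ located at $\zeta$, then $\gamma\in Z(R)$.}

Let $N$ be the fraction field of $M\otimes M$. Let $Z_1,Z_2\subseteq H_N$ be the base changes of $Z$ along the two embeddings of $M$. For any $M$-algebra $R'$, the ring $R'(M)$ is an $N$-algebra, and $H(R')$ maps into $Z_2(R'(M))$. If $R'$ is the local ring of a generic point of $Z$, then $R'(M)$ is the local ring of the corresponding generic point of $Z_1$. So the local schemes of $Z_1$ at its generic points lie in $Z_2$. By symmetry, those of $Z_2$ lie in $Z_1$.

Now $R(M)$ is local, and $\gamma\in Z_2(R(M))$. The reduction of this point also lies in $Z_1$, at the generic point over $\zeta$. The monomorphisms of schemes $Z_1\times_{H_N}Z_2\to Z_i$ preserve residue fields. So the closed point of $\Spec R(M)$ maps to a point of $Z_2$ of transcendence degree $d$ over $N$, that is, to a generic point. Hence $\gamma\in Z_1(R(M))$, and $\gamma\in Z(R)$ by descent. This proves the claim.

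Set $W:=T_M\times_{H_M}Z$. The map $W\to T_M$ is a monomorphism of schemes of finite type over $M$. By the claim, it has a section over the local ring at the image of any point $w\in W$ lying over $\zeta$. It is therefore an isomorphism over a neighbourhood of that image. Let $W^\circ$ be the preimage of the largest open set over which $W\to T_M$ is an isomorphism. The image of $W\sm W^\circ$ in $Z$ is constructible and misses $\zeta$, so it misses an open neighbourhood $U$ of $\zeta$. Then $T_M\times_{H_M}U\to T_M$ is an open immersion. By descent, $U$ is an open subfunctor of $H_M$.

Over an algebraic closure $\overline M$ of $M$, the translates of $U$ contain all points of $H(\overline M)$. So the preimages of finitely many translates cover $T_{\overline M}$. It follows that $H_{\overline M}$ is a scheme of finite type.

This scheme, with its descent datum to $k$, is defined over a finitely generated $k$-subalgebra of $\overline M$. So $H$ is representable over that subalgebra, and hence over a finite extension of $k$. Algebraic groups are quasi-projective, and descent of quasi-projective schemes along finite field extensions is effective \cite[Exp.~VIII, \S7]{SGA1}. Therefore $H$ is an algebraic group over $k$. \end{proof}

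\end{document}
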